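\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{res}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Strongly Regular Graphs with Lifted Denniston and Twin Denniston Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every partial difference set of size $k$ in an elementary abelian group of order $w$ lifts, for every odd $n$, to a partial difference set of size $k(w^n-1)/(w-1)$ in the elementary abelian group of order $w^n$. Such liftings were known for certain cyclotomic examples and special values of $n$. Two families of strongly regular graphs follow. The first contains the generalized Denniston family of Li, Davis, Huczynska, Johnson, and Polhill as the case $n=1$. The second realizes, up to complementation, the other valency allowed by the order and the restricted eigenvalues of a generalized Denniston graph. It includes the parameters of the Fiedler--Klin graph and of a graph of de Lange. Outside the degenerate and the (negative) Latin square cases, we show that neither family extends to any further power of the characteristic.
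\end{abstract}

\section{Introduction}

\subsection{Strongly Regular Graphs and Partial Difference Sets}

A $(v,k,\lambda,\mu)$ \emph{strongly regular graph} (SRG) is a $k$-regular graph on $v$ vertices, neither complete nor edgeless, in which two distinct vertices have $\lambda$ or $\mu$ common neighbours according as they are adjacent or not. The \emph{restricted eigenvalues} of a regular graph are the eigenvalues of its adjacency matrix on the orthogonal complement of the all-one vector.

\begin{fact}[{\cite[Section 1.1]{BM}}]
\label{fact-SRG}
A $k$-regular graph on $v$ vertices is an SRG if and only if it has exactly two restricted eigenvalues $\rho_1>\rho_2$. In that case $\rho_1\ge0$, $\rho_2\le-1$, and
\begin{gather}
\mu=k+\rho_1\rho_2,\qquad \lambda=\mu+\rho_1+\rho_2, \label{eqn-lamu}\\
(k-\rho_1)(k-\rho_2)=v(k+\rho_1\rho_2). \label{eqn-quad}
\end{gather}
If $k\ne(v-1)/2$, then $\rho_1$ and $\rho_2$ are integers. The complement is an SRG with restricted eigenvalues $-1-\rho_2$ and $-1-\rho_1$.
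\end{fact}

\begin{definition}[Partial difference set]
Let $G$ be a finite abelian group and let $D\subset G\sm\{0\}$ satisfy $D=-D$. The \emph{Cayley graph} $\Cay(G,D)$ joins $g,h\in G$ when $g-h\in D$. If this graph is a $(v,k,\lambda,\mu)$-SRG, then $D$ is a $(v,k,\lambda,\mu)$ \emph{partial difference set} (PDS) in $G$.
\end{definition}

We apply terminology for $\Cay(G,D)$ to $D$ as well. See \cite{Ma} for a survey of PDSs. The following lemma links them to codes.

\begin{lemma}[{\cite[Section 3]{CK}}]
\label{lem-code}
Let $D$ be a PDS of size $k$ in $\F_q^u$ that is closed under multiplication by $\F_q^*$ and has restricted eigenvalues $\rho_1,\rho_2<k$. Then there is a projective two-weight $[k/(q-1),u]_q$ code with weights $(k-\rho_1)/q$ and $(k-\rho_2)/q$.
\end{lemma}

Two quantities attached to an SRG will be used throughout: its \emph{density} $k/(v-1)$ and its \emph{ratio} $(\rho_1-\rho_2)^2/v$. We write $[j]_x=(x^j-1)/(x-1)$, and $q=p^s$ is always a power of a prime $p$.

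\subsection{Generalized Denniston Parameters and Earlier Liftings}

The familiar SRGs of Latin square type and negative Latin square type have ratio $1$. Families of PDSs with other ratios are scarce. A classical one comes from Denniston's maximal arcs in planes of even order \cite{Denniston}. Its parameters were carried over to odd characteristic by Bierbrauer and Edel \cite{BE}, and later in \cite{BXZ,DHJP,DeWinter}. Ott \cite{Ott} found a related family in higher dimensions. Li, Davis, Huczynska, Johnson, and Polhill unified these results.

\begin{res}[{\cite{LDHJP}}]
\label{res-Denniston}
Let $m,\ell\ge1$ and $0\le r\le m$. Put
\begin{equation}
\label{eqn-ab}
Q=q^m,\qquad \alpha=(q^r-1)[\ell+1]_Q,\qquad \beta=(q^r-1)[\ell]_Q .
\end{equation}
There is a PDS in $\F_q^{m(2\ell+1)}$, closed under multiplication by $\F_q^*$, with the \emph{generalized Denniston parameters}
\[
\bigl(Q^{2\ell+1},\ (\alpha+1)(Q^\ell-1),\ \alpha(\beta-1)+Q^\ell-2,\ \beta(\alpha+1)\bigr).
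\]
Its restricted eigenvalues are $Q^\ell-1-\beta$ and $-1-\alpha$, and its ratio is $q^{2r-m}$.
\end{res}

Problem 3 of \cite{LDHJP} asks for further parameter families.

The work closest to ours concerns \emph{cyclotomic} SRGs, in which $D$ is the subgroup of some index $N$ in $\F_w^*$. Schmidt and White \cite{SW} conjectured that these consist of the subfield examples, the semiprimitive examples, and eleven sporadic examples. Feng and Xiang \cite{FX}, Ge, Xiang, and Yuan \cite{GXY}, and Feng, Momihara, and Xiang \cite{FMX} extended several cyclotomic SRGs to infinite families of density $1/N$ in extension fields $\F_{w^n}$. Momihara \cite{M13} treated ten of the eleven sporadic examples and further subfield examples by means of relative Gauss sums. In these constructions $n$ is a product of primes dividing $N$, and the order of $p$ modulo powers of those primes must satisfy extra conditions. A different lifting, due to Momihara and Xiang \cite{MX}, passes to a quadratic extension and yields graphs of ratio $1$.

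\subsection{SRGs and PDSs with Lifted Denniston and Twin Denniston Parameters}

Our main theorem lifts an arbitrary PDS in an elementary abelian group to an arbitrary odd degree.

\begin{theorem}
\label{theorem-lift}
Let $S$ be a PDS of size $k$ in $\Z_p^d$ with restricted eigenvalues $\rho_1,\rho_2$, and put $w=p^d$. For each $t\ge0$, there is a PDS in $\Z_p^{d(2t+1)}$ of size $k\,[2t+1]_w$ with restricted eigenvalues
\[
w^t\rho_1+k\,[t]_w \qquad\text{and}\qquad w^t\rho_2+k\,[t]_w .
\]
It has the same density and the same ratio as $S$.
\end{theorem}

We call this PDS a \emph{lift} of the \emph{seed} $S$.

\begin{remark}
The seed need not be cyclotomic, and no arithmetic condition is imposed on $2t+1$. In particular, all eleven sporadic examples lift to every odd degree. This includes the $(243,22,1,2)$-SRG of the ternary Golay code, which is the example left out in \cite{M13}. Its first lift has parameters $(3^{15},1304446,118405,118604)$.
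\end{remark}

Taking the seed from Result~\ref{res-Denniston} gives the \emph{lifted Denniston parameters}.

\begin{theorem}
\label{theorem-lifted}
Let $m,\ell\ge1$, $0\le r\le m$, and $t\ge0$. With the notation \eqref{eqn-ab}, put $w=Q^{2\ell+1}$ and $k_r=(\alpha+1)(Q^\ell-1)$. There is a $(v,k,\lambda,\mu)$-PDS in $\Z_p^{sm(2\ell+1)(2t+1)}$, where
\begin{align*}
v&=w^{2t+1}, & k&=k_r[2t+1]_w,\\
\rho_1&=k_r[t]_w+w^t(Q^\ell-1-\beta), & \rho_2&=k_r[t]_w-w^t(\alpha+1),\\
\mu&=k+\rho_1\rho_2, & \lambda&=\mu+\rho_1+\rho_2 .
\end{align*}
\end{theorem}

Result~\ref{res-Denniston} is the case $t=0$. For $t=1$, Denniston's $(512,70,6,10)$-SRG gives the parameters $(2^{27},18385990,2516982,2518890)$.

Taking the nonzero vectors of a subspace as the seed gives the \emph{twin Denniston parameters}.

\begin{theorem}
\label{theorem-twin}
Let $\ell\ge1$ and $1\le r\le m-1$. With the notation \eqref{eqn-ab}, there is a $(v,k,\lambda,\mu)$-PDS in $\Z_p^{sm(2\ell+1)}$, where
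\[
v=Q^{2\ell+1},\quad k=\frac{(q^r-1)(v-1)}{Q-1},\quad
\lambda=\beta(\alpha+2)+\alpha-Q^\ell,\quad \mu=\beta(\alpha+1).
\]
Its complement has the same order and restricted eigenvalues as the generalized Denniston graph with the same $q,m,\ell,r$, but a different valency. Thus both roots of the quadratic equation \eqref{eqn-quad} in $k$ are realized.
\end{theorem}

\begin{remark}
\label{remark-twin}
\begin{itemize}
\item[(1)] For $q=2$ and $\ell=r=1$, we obtain the parameters $(Q^3,\,Q^2+Q+1,\,Q+4,\,Q+2)$ for every power $Q\ge4$ of $2$. The case $Q=8$ was found by Fiedler and Klin \cite{FK}, and the case $Q=16$ by de Lange \cite{deLange}.
\item[(2)] For $r=1$, the parameters were known when $(q,m)=(2,3)$ and $2\ell+1=7^i$ \cite{FX}, when $(q,m)=(3,3)$ and $2\ell+1=13^i$ \cite{GXY}, and when $(q,m)=(2,4)$ and $2\ell+1=3^i5^j$ \cite{FMX}. Further subfield cases of this kind are in \cite{M13}, and related association schemes are in \cite{FWX,IM}.
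\item[(3)] The following small cases lie outside (2). We have not found them in the literature.
\[
\begin{array}{c|c}
(q,m,r,\ell) & (v,k,\lambda,\mu)\\ \hline
(3,3,1,1) & (19683,1514,145,114)\\
(2,5,1,1) & (32768,1057,36,34)\\
(2,5,2,1) & (32768,3171,370,300)\\
(2,3,1,2) & (32768,4681,684,666)
\end{array}
\]
\end{itemize}
\end{remark}

When $2r=m$, both families have ratio $1$. In the other nondegenerate cases, the restriction to odd degree cannot be relaxed, even for graphs that are not Cayley graphs, and the lifts lie outside the earlier families.

\begin{theorem}
\label{theorem-range}
Let $1\le r\le m-1$ with $2r\ne m$. Let $S$ be either the PDS of Result~\ref{res-Denniston}, with $w=q^{m(2\ell+1)}$, or the set of nonzero vectors of an $r$-dimensional subspace of $\F_q^m$, with $w=q^m$.
\begin{itemize}
\item[(1)] Let $v$ be a power of $p$. An SRG on $v$ vertices with the density and the ratio of $S$ exists if and only if $v$ is an odd power of $w$. Any such SRG has the parameters of a lift of $S$.
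\item[(2)] For $t\ge1$, the lift of $S$ is not of Latin square or negative Latin square type. Neither it nor its complement has generalized Denniston parameters, for any choice of the parameters in Result~\ref{res-Denniston}.
\end{itemize}
\end{theorem}

The two families translate into codes as follows.

\begin{corollary}
\label{corollary-code}
Let $\ell\ge1$ and $1\le r\le m-1$. The following projective two-weight codes exist.
\begin{itemize}
\item[(1)] For each $t\ge0$, a $[k/(q-1),\,m(2\ell+1)(2t+1)]_q$ code with weights $(k-\rho_1)/q$ and $(k-\rho_2)/q$, where $k,\rho_1,\rho_2$ are as in Theorem~\ref{theorem-lifted}.
\item[(2)] A $\bigl[\,[r]_q[2\ell+1]_Q,\ m(2\ell+1)\bigr]_q$ code with weights $Q^{\ell+1}\beta/q$ and $Q^\ell(\alpha+1)/q$.
\end{itemize}
\end{corollary}

Our construction partitions $\F_w^n\sm\{0\}$ according to the tilings of an $n$-cycle by monomers and dominoes. This partition is not new. It underlies Turyn's construction of a conference matrix of order $w^n+1$ from one of order $w+1$ \cite{Turyn}, which extends Goldberg's construction for $n=3$ \cite{Goldberg}. See also \cite{M20} for a recursive construction of skew Hadamard difference sets. Turyn takes Kronecker products of $\pm1$ entries, and this is suited to density $1/2$. We instead form an alternating product of field elements and then test membership in the seed. The Gauss sums cancel in conjugate pairs, so the method applies to every seed.

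Section~\ref{sec-prelim} collects the background on characters and tilings. Section~\ref{sec-statement} gives the explicit construction, Section~\ref{sec-proof} contains the proofs, and Section~\ref{sec-conclusion} describes what remains open.

\section{Preliminaries}
\label{sec-prelim}

From now on, $F=\F_w$ with $w=p^d$, and $n=2t+1$.

\subsection{Characters and Character Sums}

Let $\psi(x)=\exp(2\pi i\,\Tr(x)/p)$, where $\Tr$ is the trace from $F$ to $\F_p$. The characters of $(F^n,+)$ are the maps $\psi_y(x)=\psi(x_1y_1+\dots+x_ny_n)$ with $y\in F^n$. For a function $f\colon F^n\to\mathbb{C}$ and a subset $D\subset F^n$, put
\[
\wh f(y)=\sum_{x\in F^n}f(x)\psi_y(x),\qquad \psi_y(D)=\sum_{x\in D}\psi_y(x).
\]
The same notation is used on $F$ itself. The characters form an eigenbasis for every Cayley graph on $F^n$, so Fact~\ref{fact-SRG} gives the usual criterion.

\begin{lemma}
\label{lem-char}
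A subset $D=-D$ of $F^n\sm\{0\}$ is a PDS if and only if $\psi_y(D)$ takes exactly two values for $y\ne0$. These values are its restricted eigenvalues.
\end{lemma}

\subsection{Gauss Sums}

We extend each nonprincipal character $\chi$ of $F^*$ by $\chi(0)=0$. Its \emph{Gauss sum} is $G(\chi)=\sum_{x\in F}\chi(x)\psi(x)$.

\begin{fact}[{\cite[Chapter 5]{LN}}]
\label{fact-Gauss}
Let $\chi$ be a nonprincipal character of $F^*$. Then
\begin{itemize}
\item[(1)] $\wh\chi(z)=\ol\chi(z)G(\chi)$ for every $z\in F$;
\item[(2)] $G(\chi)G(\ol\chi)=\chi(-1)w$.
\end{itemize}
\end{fact}

\subsection{Tilings of a Cycle}

We index the coordinates of $F^n$ by $\Z_n=\{1,\dots,n\}$.

\begin{definition}[Tiling]
A \emph{tiling} is a subset $L\subset\Z_n$ with $L\cap(L+1)=\emptyset$. Its \emph{dominoes} are the pairs $\{i,i+1\}$ with $i\in L$. Its \emph{monomers} are the elements of $J_L=\Z_n\sm(L\cup(L+1))$. Put
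\begin{align*}
X_L&=\{x\in F^n \mid x_j\ne0 \text{ for } j\in J_L,\ x_i=0 \text{ for } i\in L\},\\
Y_L&=\{y\in F^n \mid y_j\ne0 \text{ for } j\in J_L,\ y_i=0 \text{ for } i\in L+1\}.
\end{align*}
\end{definition}

Since $n$ is odd, the number $|J_L|=n-2|L|$ is odd. In particular, $J_L$ is nonempty.

\begin{lemma}
\label{lem-partition}
As $L$ runs over all tilings, the sets $X_L$ partition $F^n\sm\{0\}$, and so do the sets $Y_L$.
\end{lemma}

\begin{proof}
No $X_L$ contains $0$, because $J_L\ne\emptyset$. Fix $x\ne0$. We claim that a subset $L\subset\Z_n$ is a tiling with $x\in X_L$ if and only if
\begin{equation}
\label{eqn-rec}
i\in L\iff \bigl(x_i=0\text{ and } i-1\notin L\bigr)\qquad\text{for all } i\in\Z_n .
\end{equation}
Suppose that $L$ is a tiling with $x\in X_L$. The forward implication in \eqref{eqn-rec} is clear. If $x_i=0$ and $i-1\notin L$, then $i$ lies in neither $J_L$ nor $L+1$, so $i\in L$. Conversely, \eqref{eqn-rec} implies that $L\cap(L+1)=\emptyset$, that $x$ vanishes on $L$, and that $x_j\ne0$ whenever $j\notin L$ and $j-1\notin L$. This proves the claim.

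Choose $i_0$ with $x_{i_0}\ne0$. The condition \eqref{eqn-rec} at $i_0$ says only that $i_0\notin L$. The conditions at $i_0+1,\dots,i_0+n-1$ then determine the rest of $L$. Hence \eqref{eqn-rec} has exactly one solution.

Finally, $L\mapsto L'=-(L+1)$ is an involution on the set of tilings, and the coordinate permutation $i\mapsto-i$ maps $Y_L$ onto $X_{L'}$. So the sets $Y_L$ also partition $F^n\sm\{0\}$.
\end{proof}

\section{Statement of the Main Result}
\label{sec-statement}

Let $L$ be a tiling with monomers $1\le j_1<j_2<\dots<j_{2h+1}\le n$, so that $h=h(L)=t-|L|$. For a vector $x$ whose coordinates in $J_L$ are nonzero, define
\[
\phi_L(x)=\frac{x_{j_1}x_{j_3}\cdots x_{j_{2h+1}}}{x_{j_2}x_{j_4}\cdots x_{j_{2h}}}.
\]
By Lemma~\ref{lem-partition}, two maps $\Phi,\Psi\colon F^n\sm\{0\}\to F^*$ are well defined by
\[
\Phi(x)=\phi_L(x)\ \text{ for }x\in X_L,\qquad
\Psi(y)=(-1)^{h(L)}\phi_L(y)\ \text{ for }y\in Y_L .
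\]
The sets $X_L$ and $Y_L$ are closed under nonzero scalars, and $\phi_L$ is homogeneous of degree one. Hence
\begin{equation}
\label{eqn-homog}
\Phi(cx)=c\,\Phi(x)\quad\text{and}\quad \Psi(cy)=c\,\Psi(y)\qquad\text{for all }c\in F^*.
\end{equation}

\begin{theorem}
\label{theorem-explicit}
Let $S$ be any subset of $F^*$, and let $D=\Phi^{-1}(S)$. Then $|D|=|S|\,[n]_w$, and
\begin{equation}
\label{eqn-main}
\psi_y(D)=w^t\,\psi_{\Psi(y)}(S)+|S|\,[t]_w\qquad\text{for every } y\in F^n\sm\{0\}.
\end{equation}
If $S$ is a PDS in $(F,+)$, then $D$ is a PDS in $(F^n,+)$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] For $n=3$, the set $D$ is the disjoint union of
\[
\{(x_1,x_2,x_3)\in(F^*)^3\mid x_1x_3/x_2\in S\}
\]
and the three sets $\{0\}\times F\times S$, $\ S\times\{0\}\times F$, and $F\times S\times\{0\}$. With $F=\F_8$ and $S=\{1\}$, these parts have $49+8+8+8=73$ elements, and \eqref{eqn-main} gives the eigenvalues $9$ and $-7$.
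\item[(2)] By \eqref{eqn-main}, the dual PDS of $\Phi^{-1}(S)$ is the preimage under $\Psi$ of the dual PDS of $S$.
\item[(3)] Take $F=\F_{q^m}$, and let $S$ run over the cosets of $\F_q^*$ in $F^*$. This partitions $F^n\sm\{0\}$ into $[m]_q$ PDSs with equal parameters. Their character sums depend only on the coset of $\Psi(y)$, through the point--hyperplane incidence of $\PG(m-1,q)$. So pseudocyclic association schemes of the kind studied in \cite{FWX,IM} exist for every $q$, every $m\ge2$, and every odd $n$.
\item[(4)] The proof treats each tiling separately, so each $X_L$ may carry its own seed, provided that all seeds have the same parameters. There are at least $2^t$ tilings, and $S\ne\gamma S$ for a primitive element $\gamma$ of $F$. This gives at least $2^{2^t}$ distinct lifts. Since $|\mathrm{GL}(dn,p)|<p^{d^2n^2}$, the number of lifts that are inequivalent under group automorphisms grows doubly exponentially in $t$.
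\end{itemize}
\end{remark}

\section{Proof of the Main Result}
\label{sec-proof}

We first compute the contribution of a single tiling.

\begin{lemma}
\label{lem-tile}
Let $g\colon F\to\mathbb{C}$ satisfy $g(0)=0$ and $\sum_{z\in F}g(z)=0$. For every tiling $L$ and every $y\in F^n$,
\[
\sum_{x\in X_L}g(\phi_L(x))\,\psi_y(x)=
\begin{cases}
w^t\,\wh g(\Psi(y)) & \text{if } y\in Y_L,\\
0 & \text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The hypotheses say that $g$ is a linear combination of nonprincipal characters of $F^*$. Both sides are linear in $g$, so we may assume that $g=\chi$ is such a character. On $X_L$, the coordinates in $L$ vanish, those in $L+1$ range over $F$, and those in $J_L$ range over $F^*$. The sum therefore factors, and by Fact~\ref{fact-Gauss}(1) it equals
\[
\prod_{i\in L+1}\Bigl(\sum_{x_i\in F}\psi(x_iy_i)\Bigr)
\prod_{u\text{ odd}}\Bigl(\ol\chi(y_{j_u})G(\chi)\Bigr)
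\prod_{u\text{ even}}\Bigl(\chi(y_{j_u})G(\ol\chi)\Bigr),
\]
where $1\le u\le 2h+1$. This vanishes unless $y_i=0$ for all $i\in L+1$ and $y_j\ne0$ for all $j\in J_L$, that is, unless $y\in Y_L$. For $y\in Y_L$, Fact~\ref{fact-Gauss}(2) shows that it equals
\[
w^{|L|}\,G(\chi)\bigl(\chi(-1)w\bigr)^{h}\,\ol\chi(\phi_L(y))
=w^{|L|+h}\,G(\chi)\,\ol\chi\bigl((-1)^h\phi_L(y)\bigr).
\]
Since $|L|+h=t$, this is $w^t\,\wh\chi(\Psi(y))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-explicit}]
Put $\theta=|S|/(w-1)$. Writing $1_E$ for the indicator function of a set $E$, define
\[
g=1_S-\theta\,1_{F^*},\qquad f=1_D-\theta\,1_{F^n\sm\{0\}} .
\]
Then $g$ satisfies the hypotheses of Lemma~\ref{lem-tile}. Moreover, $f(0)=0$ and $f=g\circ\phi_L$ on each $X_L$. We sum Lemma~\ref{lem-tile} over all tilings and apply both parts of Lemma~\ref{lem-partition}. This gives
\[
\wh f(0)=0,\qquad \wh f(y)=w^t\,\wh g(\Psi(y))\quad\text{for } y\ne0 .
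\]
The first equation says that $|D|=\theta(w^n-1)=|S|\,[n]_w$. For $y\ne0$ and $z\ne0$, we have $\wh f(y)=\psi_y(D)+\theta$ and $\wh g(z)=\psi_z(S)+\theta$. The second equation thus becomes
\[
\psi_y(D)=w^t\psi_{\Psi(y)}(S)+\theta(w^t-1),
\]
which is \eqref{eqn-main}.

Now let $S$ be a PDS. By \eqref{eqn-homog}, we have $D=-D$, and $\Psi$ maps onto $F^*$. Hence $\psi_y(D)$ takes exactly two values for $y\ne0$, and Lemma~\ref{lem-char} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-lift}]
Identify $\Z_p^d$ with $(F,+)$ and apply Theorem~\ref{theorem-explicit}. The density of the lift is $k[n]_w/(w^n-1)=k/(w-1)$. The difference of the restricted eigenvalues is multiplied by $w^t$ and the order by $w^{2t}$, so the ratio is unchanged.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theorem-lifted} and~\ref{theorem-twin} and of Corollary~\ref{corollary-code}]
Theorem~\ref{theorem-lifted} follows from Theorem~\ref{theorem-lift}, Result~\ref{res-Denniston}, and \eqref{eqn-lamu}.

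For Theorem~\ref{theorem-twin}, let $R$ be an $r$-dimensional $\F_q$-subspace of $\F_Q$. The set $S=R\sm\{0\}$ is a PDS with restricted eigenvalues $q^r-1$ and $-1$. Its lift with $t=\ell$ has size
\[
k=(q^r-1)[2\ell+1]_Q=\alpha Q^\ell+\beta .
\]
The restricted eigenvalues of the lift are $Q^\ell(q^r-1)+\beta=\alpha$ and $\beta-Q^\ell$. The stated values of $\lambda$ and $\mu$ follow from \eqref{eqn-lamu}. The complement has restricted eigenvalues $Q^\ell-1-\beta$ and $-1-\alpha$, as in Result~\ref{res-Denniston}. Since $\alpha\ge Q^\ell$, we have
\[
k-(\alpha+1)(Q^\ell-1)=\alpha+\beta+1-Q^\ell>0 .
\]
Also $k<(v-1)/2$, because $r<m$. So the valency $v-1-k$ of the complement exceeds the generalized Denniston valency.

In both cases we may identify the group of the seed with $F$ by an $\F_q$-linear map. The seed is then closed under $\F_q^*$, and by \eqref{eqn-homog} so is its lift. Corollary~\ref{corollary-code} now follows from Lemma~\ref{lem-code}. For part (2), note that $k-\alpha=Q^{\ell+1}\beta$ and $k-(\beta-Q^\ell)=Q^\ell(\alpha+1)$.
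\end{proof}

It remains to prove Theorem~\ref{theorem-range}. The \emph{denominator} of an SRG will mean the denominator of its density in lowest terms.

\begin{lemma}
\label{lem-necessary}
Let $\Gamma$ be an SRG on $w=p^d$ vertices with denominator $N>\sqrt w+1$. If an SRG $\Gamma'$ on $p^{d'}$ vertices has the same density and ratio as $\Gamma$, then $d'$ is an odd multiple of $d$. Moreover, $d'$ determines the parameters of $\Gamma'$.
\end{lemma}

\begin{proof}
Consider any SRG with density $\theta$. Put $\delta=\rho_1-\rho_2$, and let $\eta(v-1)$ be the multiplicity of $\rho_1$ as a restricted eigenvalue. The adjacency matrix has trace $0$ and its square has trace $vk$. So the $v-1$ restricted eigenvalues have mean $-\theta$ and variance $\theta(1-\theta)v$. That is,
\begin{equation}
\label{eqn-trace}
\rho_2+\eta\delta=-\theta,\qquad \eta(1-\eta)\,\delta^2=\theta(1-\theta)\,v .
\end{equation}
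Let $\eta,\delta$ and $\eta',\delta'$ be these quantities for $\Gamma$ and $\Gamma'$. Since $N>2$, both graphs have integer eigenvalues. Equality of the ratios gives $\delta'=p^{(d'-d)/2}\delta$, so $d'-d=2c$ for some integer $c$. The second equation in \eqref{eqn-trace} gives $\eta'\in\{\eta,1-\eta\}$. The first then gives
\[
\eta\delta\equiv-\theta\quad\text{and}\quad \eta\delta'\equiv\pm\theta \pmod{\Z}.
\]
One of $\delta,\delta'$ is $p^{|c|}$ times the other. Hence $p^{|c|}\theta\equiv\pm\theta\pmod\Z$, which means that $p^{|c|}\equiv\pm1\pmod N$.

Suppose that $|c|$ leaves a nonzero remainder $c_0$ on division by $d$. Since $N\mid p^d-1$, both $p^{c_0}$ and $p^{d-c_0}$ are congruent to $\pm1$ modulo $N$. One of these two positive exponents is at most $d/2$, so $N\le\sqrt w+1$, a contradiction. Thus $d\mid c$, and $d'=d+2c$ is an odd multiple of $d$.

Finally, $d'$ determines the valency of $\Gamma'$ and the number $\delta'$. If both choices of $\eta'$ made $\rho_2'=-\theta-\eta'\delta'$ an integer, then adding the two values would give $2\theta\in\Z$, contrary to $N>2$. So the restricted eigenvalues of $\Gamma'$ are determined, and with them all its parameters.
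\end{proof}

\begin{lemma}
\label{lem-denominator}
Each seed $S$ in Theorem~\ref{theorem-range} has denominator $N>\sqrt w+1$.
\end{lemma}

\begin{proof}
The hypotheses on $r$ imply that $m\ge3$. We consider the two seeds in turn.

\medskip\noindent
\textbf{Case 1}: $S$ comes from a subspace. Put $j=\gcd(r,m)$. Then $j\le m/3$, and
\[
N=\frac{q^m-1}{q^j-1}\ge q^{m-j}+1>q^{m/2}+1 .
\]

\medskip\noindent
\textbf{Case 2}: $S$ has generalized Denniston parameters. Write $[j]$ for $[j]_Q$ and put $M=[2\ell+1]$. The density is $(\alpha+1)[\ell]/M$. The identities
\[
[\ell+1]=Q[\ell]+1,\qquad M=Q^\ell[\ell+1]+[\ell]
\]
show that $[\ell]$, $[\ell+1]$, and $M$ are pairwise coprime. Hence $N=M/e$, where $e=\gcd(\alpha+1,M)$.

We have $\alpha+1=q^r[\ell+1]-Q[\ell]$. Modulo $M$, we also have $[\ell]\equiv-Q^\ell[\ell+1]$ and $Q^{2\ell+1}\equiv1$. Therefore
\[
Q^\ell(\alpha+1)\equiv[\ell+1]\,(q^{u}+1)\pmod M,\qquad\text{where } u=m\ell+r .
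\]
It follows that $q^u\equiv-1\pmod e$.

We claim that $e\le\sqrt Q$. This is clear if $e\le2$, since $Q\ge8$. Otherwise, let $\omega$ be the order of $q$ modulo $e$. Then $\omega$ divides $2u$ but not $u$, so $\omega$ is even and $u\equiv\omega/2\pmod\omega$. Thus $e\mid q^{\omega/2}+1$. Moreover, $\omega$ divides $m(2\ell+1)$, and hence it divides $2u-m(2\ell+1)=2r-m$. This number is nonzero and has absolute value at most $m-2$. So $e\le q^{m/2-1}+1\le\sqrt Q$, as claimed. Consequently,
\[
N\ge \frac{M}{\sqrt Q}>Q^{2\ell-1/2}+Q^{2\ell-3/2}>Q^{\ell+1/2}+1=\sqrt w+1 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-range}]
Part (1) follows from Theorem~\ref{theorem-lift} and Lemmas~\ref{lem-necessary} and~\ref{lem-denominator}.

For part (2), let $k,\rho_1,\rho_2$ refer to the seed, so that $1\le k\le w-2$, $\rho_1\ge0$, and $\rho_2\le-1$. For $t\ge1$, the lift has order $v\ge w^3$ and the following three properties.
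\begin{itemize}
\item[(a)] Its ratio is $q^{2r-m}\ne1$.
\item[(b)] Its denominator divides $w-1$, and so is less than $\sqrt v$.
\item[(c)] Neither $0$ nor $-1$ is a restricted eigenvalue. Indeed, $w^t\rho_1+k[t]_w>0$, and
\[
w^t\rho_2+k[t]_w\le-w^t+(w-2)[t]_w=-1-[t]_w<-1 .
\]
\end{itemize}
All three properties pass to the complement. Property (a) excludes the Latin square and negative Latin square types. Now consider a generalized Denniston graph with parameters $q',m',\ell',r'$. It violates (c) if $r'\in\{0,m'\}$, and it has ratio $1$ if $2r'=m'$. In every other case it violates (b), by Lemma~\ref{lem-denominator}.
\end{proof}

\section{Concluding Remarks}
\label{sec-conclusion}

We have shown that every PDS in an elementary abelian group lifts to every odd degree. This places the generalized Denniston family inside a larger one, supplies its twin, and gives an answer to Problem 3 of \cite{LDHJP}. The following questions are not settled here.

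\medskip\noindent
\textbf{Problem 1}: Call two SRGs \emph{twins} if they have the same order and restricted eigenvalues but different valencies. If a seed has a twin, does each of its lifts have a twin? Result~\ref{res-Denniston} and Theorem~\ref{theorem-twin} show that the lifts of a subspace do. We have not been able to decide this for the graphs of Theorem~\ref{theorem-lifted} with $t\ge1$ in general. A positive answer within elementary abelian groups would allow lifting and twinning to be alternated indefinitely.

\medskip\noindent
\textbf{Problem 2}: Our proof uses a field structure on the group of the seed. Is there a version of Theorem~\ref{theorem-lift} for other abelian $p$-groups? The corresponding question for generalized Denniston parameters is Problem 2 of \cite{LDHJP}.

\medskip\noindent
\textbf{Problem 3}: In Remark~\ref{remark-twin}(1) and (2), we claim only that the parameters agree with those of known graphs. Which of those graphs are isomorphic to lifts?

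\begin{thebibliography}{99}

\bibitem{BXZ} J. Bao, Q. Xiang, and M. Zhao. Partial difference sets with Denniston parameters in elementary abelian $p$-groups. \emph{Finite Fields Appl.} 101 (2025), Paper No. 102539.

\bibitem{BE} J. Bierbrauer and Y. Edel. A family of 2-weight codes related to BCH-codes. \emph{J. Combin. Des.} 5 (1997), 391--396.

\bibitem{BM} A.E. Brouwer and H. Van Maldeghem. \emph{Strongly Regular Graphs}. Cambridge University Press, 2022.

\bibitem{CK} R. Calderbank and W.M. Kantor. The geometry of two-weight codes. \emph{Bull. London Math. Soc.} 18 (1986), 97--122.

\bibitem{DHJP} J.A. Davis, S. Huczynska, L. Johnson, and J. Polhill. Denniston partial difference sets exist in the odd prime case. \emph{Finite Fields Appl.} 99 (2024), Paper No. 102499.

\bibitem{Denniston} R.H.F. Denniston. Some maximal arcs in finite projective planes. \emph{J. Combin. Theory} 6 (1969), 317--319.

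\bibitem{DeWinter} S. De Winter. Projective two-weight sets of Denniston type. \emph{Comb. Theory} 5 (2025), Paper No. 2.

\bibitem{FMX} T. Feng, K. Momihara, and Q. Xiang. Constructions of strongly regular Cayley graphs and skew Hadamard difference sets from cyclotomic classes. \emph{Combinatorica} 35 (2015), 413--434.

\bibitem{FWX} T. Feng, F. Wu, and Q. Xiang. Pseudocyclic and non-amorphic fusion schemes of the cyclotomic association schemes. \emph{Des. Codes Cryptogr.} 65 (2012), 247--257.

\bibitem{FX} T. Feng and Q. Xiang. Strongly regular graphs from unions of cyclotomic classes. \emph{J. Combin. Theory Ser. B} 102 (2012), 982--995.

\bibitem{FK} F. Fiedler and M. Klin. A strongly regular graph with the parameters $(512,73,438,12,10)$ and its dual graph. Preprint MATH-AL-7-1998, Technische Universit\"at Dresden, 1998.

\bibitem{GXY} G. Ge, Q. Xiang, and T. Yuan. Constructions of strongly regular Cayley graphs using index four Gauss sums. \emph{J. Algebraic Combin.} 37 (2013), 313--329.

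\bibitem{Goldberg} K. Goldberg. Hadamard matrices of order cube plus one. \emph{Proc. Amer. Math. Soc.} 17 (1966), 744--746.

\bibitem{IM} T. Ikuta and A. Munemasa. Pseudocyclic association schemes and strongly regular graphs. \emph{European J. Combin.} 31 (2010), 1513--1519.

\bibitem{deLange} C.L.M. de Lange. Some new cyclotomic strongly regular graphs. \emph{J. Algebraic Combin.} 4 (1995), 329--330.

\bibitem{LDHJP} S. Li, J.A. Davis, S. Huczynska, L. Johnson, and J. Polhill. Strongly regular graphs with generalized Denniston and dual generalized Denniston parameters. arXiv:2501.18830.

\bibitem{LN} R. Lidl and H. Niederreiter. \emph{Finite Fields}. Cambridge University Press, 1997.

\bibitem{Ma} S.L. Ma. A survey of partial difference sets. \emph{Des. Codes Cryptogr.} 4 (1994), 221--261.

\bibitem{M13} K. Momihara. Strongly regular Cayley graphs, skew Hadamard difference sets, and rationality of relative Gauss sums. \emph{European J. Combin.} 34 (2013), 706--723.

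\bibitem{M20} K. Momihara. A recursive construction for skew Hadamard difference sets. \emph{Electron. J. Combin.} 27 (2020).

\bibitem{MX} K. Momihara and Q. Xiang. Lifting constructions of strongly regular Cayley graphs. \emph{Finite Fields Appl.} 26 (2014), 86--99.

\bibitem{Ott} U. Ott. A generalization of a cyclotomic family of partial difference sets given by Fern\'andez-Alcober, Kwashira, and Mart\'{\i}nez. \emph{Discrete Math.} 339 (2016), 2153--2156.

\bibitem{SW} B. Schmidt and C. White. All two-weight irreducible cyclic codes? \emph{Finite Fields Appl.} 8 (2002), 1--17.

\bibitem{Turyn} R.J. Turyn. On $C$-matrices of arbitrary powers. \emph{Canad. J. Math.} 23 (1971), 531--535.

\end{thebibliography}

\end{document}
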